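\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Milnor--Wood inequalities in quaternionic groups]
{Sharp Milnor--Wood inequalities for complex hyperbolic lattices
in higher rank quaternionic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Garc\'ia-Prada and Toledo proved the inequality $c(\rho)\le v(X)$, with rigidity,
for representations of a cocompact lattice of $SU(m,1)$ in $Sp(n,1)$. We prove the
same inequality and rigidity for $SU(n,2)$ when $m\ge2$, and for $SO_0(n,4)$ when
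$m\ge3$. For every quaternionic simple group, the exceptional ones included, we
prove $c(\rho)\le\frac94v(X)$. The constant $\frac94$ is attained whenever $m=2$
and the target has real rank four.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma\subset SU(m,1)$, $m\ge2$, be a torsion-free cocompact lattice, and let
$X=\Gamma\backslash B^m$. Put $\omega=-\frac{i}{2\pi}\partial\bar\partial\log(1-|z|^2)$,
so that $c_1(K_X)=(m+1)[\omega]$, and put $v(X)=\int_X\omega^m$.

Let $G$ be a connected linear simple Lie group whose symmetric space $G/K$ is
quaternionic K\"ahler of noncompact type. Its Lie algebra $\g_\R$ is one of
\[
\mathfrak{sp}(n,1),\ \su(n,2),\ \so(n,4)\ (n\ge3),\ \g_{2(2)},\ \mathfrak f_{4(4)},\
\mathfrak e_{6(2)},\ \mathfrak e_{7(-5)},\ \mathfrak e_{8(-24)}.
\]
The quaternionic structure is given by a long root ideal $\su(2)$ of the Lie
algebra of $K$. This ideal defines a real vector bundle $\mathcal Q$ of rank three
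on $G/K$. For a representation $\rho:\Gamma\to G$ and a smooth equivariant map
$f:B^m\to G/K$, the bundle $f^*\mathcal Q$ descends to $X$. Define
\[
c(\rho)=\frac14\int_Xp_1(f^*\mathcal Q)\wedge\omega^{m-2}.
\]
This number is independent of $f$ and locally constant in $\rho$. For $G=Sp(n,1)$
it is the invariant of \cite{GT}, with the same normalization.

The inclusions
\[
SU(m,1)\subset Sp(m,1)\subset SU(2m,2)\subset SO_0(4m,4),
\]
followed by block inclusions, give totally geodesic embeddings of $B^m$ in the
classical spaces $G/K$. We call these embeddings \emph{standard}, as well as their
composites with isometries that preserve the quaternionic structure. They pull back
the invariant form $\frac14p_1(\mathcal Q)$ to $\omega^2$.

\subsection*{Known results}
For $G=Sp(n,1)$, Garc\'ia-Prada and Toledo \cite{GT} proved $|c(\rho)|\le v(X)$,
with equality only if there is an equivariant standard embedding. Their proof also
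shows $c(\rho)\ge0$, so the content of the theorem is the upper bound and its
equality case. The proof lifts the harmonic map to a horizontal holomorphic map into
the twistor space. In higher rank such a lift need not exist.

Kim, Klingler and Pansu \cite{KKP} proved \emph{local} rigidity, modulo the
centralizer, of the standard representations in $Sp(m,1)$, $SU(2m,2)$ and
$SO(4m,4)$; see also \cite{Kl}. Kim and Zhang \cite{KZ} raised the global problem for
$SU(n,2)$. For $m=2$ they obtained an inequality under the assumption that a
horizontal holomorphic lift exists. For the degree two Toledo invariant of Hermitian
targets, global rigidity is known in all ranks \cite{KM2,CM}. I know of no sharp
bound for the degree four invariant $c(\rho)$ that covers all representations into a
target of higher rank.

\subsection*{New results}

\begin{theorem}\label{main}
Let $\rho:\Gamma\to G$ be any representation.
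\begin{enumerate}
\item[(a)] For every $G$ in the list, $c(\rho)\le\frac94v(X)$. If $m=2$ and $G$ has
real rank $4$, then every $\Gamma$ has a representation attaining this bound.
\item[(b)] Suppose that $\g_\R$ is $\mathfrak{sp}(n,1)$, $\su(n,2)$, $\g_{2(2)}$ or
$\so(3,4)$, or that $\g_\R=\so(n,4)$ and $m\ge3$. Then
\[
c(\rho)\le v(X),
\]
with equality if and only if there is a $\rho$-equivariant standard embedding
$B^m\to G/K$.
\end{enumerate}
\end{theorem}

In the equality case of (b), $\rho$ is therefore the product of a standard
representation and a homomorphism into its compact centralizer. Equality occurs
exactly for $\mathfrak{sp}(n,1)$ with $n\ge m$, for $\su(n,2)$ with $n\ge2m$, and for
$\so(n,4)$ with $n\ge4m$. So Theorem~\ref{main} gives the maximum of $c$ for all
three classical families in these ranges and for every $m\ge2$. It also gives the
maximum for $F_4$, $E_6$, $E_7$ and $E_8$ when $m=2$.

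The case $Sp(n,1)$ is the theorem of \cite{GT}. For $SU(n,2)$ and $m=2$, part (b)
proves the assertion about maximal representations conjectured in
\cite[\S3.1]{KZ}, read with the four-form of \cite{GT} and modulo the centralizer.
The method also gives a sharp bound for the ordinary Toledo invariant of
$SO_0(n,2)$ (Corollary~\ref{toledo}).

The theorem concerns upper bounds. Outside $Sp(n,1)$ the invariant can be negative,
and we do not determine its minimum. We do not classify the equality case in (a),
and we claim optimality only in the cases just listed.

\subsection*{Method}
If $c(\rho)>0$, Bogomolov's inequality produces a line bundle $\Lambda$ that replaces
the twistor lift. We bound its degree by applying covariants of the Higgs field to
unitary frames and averaging along complex geodesics. This averaging follows
Koziarz and Maubon \cite{KM2}, and the use of ergodicity in equality cases goes back
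to Mok \cite{Mok}. The sharp constants come from also using directions \emph{normal}
to the geodesic, which cost half as much as the tangent direction. Our use of
$\mathfrak{sl}_2$-triples is modeled on \cite{BCGT}; see \cite{GG} for the
quaternionic grading over curves.

\section{From $c(\rho)$ to a line bundle}

If $\rho$ is not reductive, a sequence of its conjugates converges to a reductive
representation $\rho'$ with image in a Levi factor of a proper parabolic subgroup.
We have $c(\rho')=c(\rho)$. Until the last step of \S\ref{equality} we assume that
$\rho$ is reductive.

We use the theorems of Corlette and Siu--Sampson in the following form
\cite{Co,Si}. There is an equivariant harmonic map $f$. Let
$\g=\mathfrak k\oplus\mathfrak p$ be the complexified Cartan decomposition, and let
$\s\subset\mathfrak k$ be the complexified ideal $\su(2)$. We use the same letters for
the associated Hermitian bundles on $X$. The pulled-back connection $\nabla$ makes
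them holomorphic. The Higgs field $\theta=\partial f$ is a holomorphic section of
$\Omega_X\otimes\mathfrak p$, and for $(1,0)$-vectors $u,w$ we have
\[
[\theta(u),\theta(w)]=0,\quad (\nabla_u\theta)(w)=(\nabla_w\theta)(u),\quad
R(w,\bar w)=[\theta(w)^*,\theta(w)].
\]
For a line bundle $M$ put $\deg M=v(X)^{-1}\int_Xc_1(M)\wedge\omega^{m-1}$.

\begin{lemma}\label{line}
Suppose $c(\rho)>0$. Then $\s$ has a saturated invertible subsheaf $\Lambda$,
consisting of nilpotent elements, such that $\deg\Lambda>0$ and
\[
4c(\rho)\le\int_Xc_1(\Lambda)^2\wedge\omega^{m-2}\le(\deg\Lambda)^2\,v(X).
\]
If the last inequality is an equality, then $c_1(\Lambda)=(\deg\Lambda)[\omega]$.
\end{lemma}

\begin{proof}
We have $c_1(\s)=0$ and $\int c_2(\s)\wedge\omega^{m-2}=-4c(\rho)<0$. By Bogomolov's
inequality \cite{Bo}, $\s$ is not semistable. Since $\s$ is self-dual of rank three,
its Harder--Narasimhan slopes are $\mu,0,-\mu$ with $\mu>0$. Let $\Lambda$ be the
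first step of the filtration. It is reflexive of rank one, hence invertible. The
Killing form restricts to a section of $\Lambda^{-2}$, which vanishes because its
degree is negative. So $\Lambda$ consists of nilpotent elements.

The conic bundle of nilpotent lines in $\s$ thus has a rational section. Hence
$\s=\mathrm{End}_0(H)$ for a vector bundle $H$ of rank two. After twisting $H$, the
rational section is given by a section of $H$ whose zero scheme $Z$ is empty or of
codimension two. Then $\det H=\Lambda^{-1}$ and
\[
-c_2(\s)=c_1(H)^2-4c_2(H)=c_1(\Lambda)^2-4[Z].
\]
This gives the first inequality. The rest is the Hodge index theorem.
\end{proof}

Fix a saturated nilpotent invertible subsheaf $\Lambda\subset\s$. It is a subbundle
outside a set $Z$ of codimension at least two. Let $E$ be the image in $\s$ of a local
generator of $\Lambda$. At $x\notin Z$, let $\zeta$ be the multiple of $[E,E^*]$ with
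$[\zeta,E]=2E$. Its eigenspaces give the contact grading \cite{GW}:
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad
\g_2=\C E,\qquad \mathfrak p=\g_{-1}\oplus\g_1 .
\]
The bracket $\g_1\times\g_1\to\g_2$ is a symplectic form, and the adjoint $*$
exchanges $\g_j$ and $\g_{-j}$. Write $\theta=\varphi+\psi$, with $\varphi$ valued in
$\g_{-1}$ and $\psi$ in $\g_1$. These components are used pointwise and need not be
holomorphic. Commutativity of $\theta$ gives
\begin{equation}\label{comm}
[\varphi(u),\varphi(w)]=0,\qquad[\varphi(w),\psi(u)]=[\varphi(u),\psi(w)].
\end{equation}
We write $\theta(w)^jE$ for $(\ad\theta(w))^jE$, and so on, and $\kappa$ for the
Killing form.

Let $r(w)\in\{0,\dots,4\}$ be the largest $j$ with $\varphi(w)^jE\ne0$. Let $r$ be
the maximum of $r(w)$ over $X\setminus Z$. If $\varphi(w)\ne0$, the graded
Jacobson--Morozov theorem gives an $\mathfrak{sl}_2$-triple
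$(\varphi^+,h,\varphi(w))$ with $\varphi^+\in\g_1$ and $h\in\g_0$. The vector $E$ is a
highest weight vector for this triple, so
\begin{equation}\label{weight}
[h,E]=r(w)E .
\end{equation}

\subsection*{Matrix models}
For $\so(n,4)$, write $\C^{n+4}=U\oplus W\oplus U^*$, where $\zeta$ acts by $1,0,-1$.
Here $U$ is an isotropic plane and $W=\C^n$. Then $\g_{-1}=\mathrm{Hom}(U,W)$, and
$E:U^*\to U$ is a skew isomorphism. For $\varphi\in\g_{-1}$ the matrix cube vanishes,
so with matrix products on the right we have
\begin{equation}\label{matrix}
(\ad\varphi)^3E=3(\varphi E\varphi^2-\varphi^2E\varphi),\qquad
(\ad\varphi)^4E=6\varphi^2E\varphi^2 .
\end{equation}
Up to sign, the matrix square of $\varphi(w)$ is the quadratic form $Q_w$ on $U$
pulled back from $W$. So $r(w)\le3$ if and only if $\det Q_w=0$, and $r(w)\le2$ if
$Q_w=0$.

For $\su(n,2)$ we have $\zeta=\mathrm{diag}(1,0,\dots,0,-1)$ and $E=E_{1,n+2}$, and
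$\varphi^2$ is a multiple of $E_{n+2,1}$. Formula \eqref{matrix} still holds and shows
that $r(w)\ne3$. The same follows for $\mathfrak{sp}(n,1)\subset\su(2n,2)$.

\section{A degree estimate}

Let $\mathcal E$ be a bundle obtained from $\g$ by tensor operations; the trivial
bundle is allowed. The elements $\theta(w)$ and $\theta(w)^*$ act on $\mathcal E$.
Give $B^m$ the invariant metric that is Euclidean at the origin.

\begin{lemma}\label{key}
Let $M$ be a line bundle and $\sigma$ a nonzero holomorphic section of
$M^{-1}\otimes\mathcal E\otimes S^{d_1}\Omega_X\otimes\dots\otimes S^{d_m}\Omega_X$.
Evaluate $\sigma$ on unitary frames $(e_1,\dots,e_m)$, as a polynomial of degree $d_j$
in $e_j$. Suppose that $\theta(e_1)\sigma\in\C\sigma$ on every unitary frame. Then
\[
\deg M\le\delta:=2d_1+d_2+\dots+d_m .
\]
If $c_1(M)=\delta[\omega]$, then $\sigma\ne0$ and $\theta(e_1)^*\sigma\in\C\sigma$ on
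every unitary frame.
\end{lemma}

\begin{proof}
The compact space $Y=\Gamma\backslash SU(m,1)$ finitely covers the unitary frame
bundle. Give it the invariant probability measure. Let $V_1,V_2$ be the invariant
vector fields that move a frame by parallel transport in the directions $e_1$ and
$ie_1$. Put $\Delta=\frac14(V_1^2+V_2^2)$ and $\partial=\frac12(V_1-iV_2)$. Then
$\int_Y\Delta F=0$ for every smooth $F$.

Choose a Hermitian metric on $M$. Its curvature $R_M=R_M(e_1,\bar e_1)$ is a function
on $Y$ with average $\deg M$. Put $F=|\sigma|^2$. Unitary frames are Zariski dense
among all frames, so $F>0$ almost everywhere.

Move a given frame to the standard frame at $0\in B^m$. Along the disc
$(z,0,\dots,0)$ the coordinate fields $\partial_j$ are holomorphic and orthogonal, with
\[
|\partial_1|^2=(1-|z|^2)^{-2},\qquad|\partial_j|^2=(1-|z|^2)^{-1}\quad(j\ge2).
\]
After normalization they are parallel along radii. So along the disc
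$F=(1-|z|^2)^\delta|\tilde\sigma|^2$, where
$\tilde\sigma=\sigma(\partial_1,\dots,\partial_m)$ is holomorphic. Applying
$\partial_z\partial_{\bar z}$ at $0$ gives
\begin{equation}\label{bochner}
\Delta F=|\nabla_{e_1}\tilde\sigma|^2+|\theta(e_1)^*\sigma|^2-|\theta(e_1)\sigma|^2
+(R_M-\delta)F .
\end{equation}
Since $\theta(e_1)\sigma\in\C\sigma$, the two middle terms add up to the squared norm
of the component of $\theta(e_1)^*\sigma$ orthogonal to $\sigma$. Also
$|\partial F|^2\le F|\nabla_{e_1}\tilde\sigma|^2$. Hence, for $\varepsilon>0$,
\[
\Delta\log(F+\varepsilon)\ge(R_M-\delta)\frac F{F+\varepsilon}.
\]
Integrating and letting $\varepsilon\to0$ gives $\deg M\le\delta$.

If $c_1(M)=\delta[\omega]$, choose the metric with $R_M\equiv\delta$. Integrating
\eqref{bochner} gives $\theta(e_1)^*\sigma\in\C\sigma$ and
$\nabla_{e_1}\tilde\sigma=0$. Thus $V_1F=0$. The flow of $V_1$ is ergodic by Moore's
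theorem \cite{Moo}, so $F$ is a positive constant.
\end{proof}

A holomorphic expression of degree $k$ in $E$ is a section twisted by $\Lambda^{-k}$.
We shall apply the lemma to such expressions, with $M=\Lambda^k$.

\section{The cases $r\ne3$}

\begin{proposition}\label{easy}
If $r\ne3$, then $\deg\Lambda\le2$. If in addition $c_1(\Lambda)=2[\omega]$, then $r=2$.
\end{proposition}

\begin{proof}
If $r=0$, take $\sigma=E$ to get $\deg\Lambda\le0$.

If $r=1$, then $\theta(w)^2E\in\C E$. So $\theta(e_1)$ kills
$\sigma=E\wedge\theta(e_1)E$, and $2\deg\Lambda\le2$.

If $r=4$, take the scalar $\sigma=\kappa(E,\theta(e_2)^4E)$ to get $2\deg\Lambda\le4$.
A quartic form in $m\ge2$ variables has a nontrivial zero, so $\sigma$ vanishes on some
frame. Hence $c_1(\Lambda)\ne2[\omega]$.

Let $r=2$. Take $w$ with $r(w)=2$ and a triple as in \eqref{weight}. Then $h-\zeta$
commutes with $E$ and $\zeta$, hence with $\s$. Put
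\[
s=2\zeta-h,\qquad y=\theta(w)E=[\varphi(w),E].
\]
The Weyl element of $\s$ sends $\varphi(w)$ to a nonzero multiple of $y$, and it sends
$-h$ to $s$. So $s$ is the neutral element of a triple with raising element $y$.

We claim that the eigenvalues of $s$ lie in $[0,2]$ on $\g_1$ and in $[-2,2]$ on $\g$.
If $h$ had an eigenvalue $k<0$ on $\g_1$, applying $\varphi^+$ would give a nonzero
vector of $\g_2$ with eigenvalue $k+2\ne2$. This contradicts \eqref{weight}. So
$h-\zeta\ge-1$ on $\g_1$. Since $h-\zeta$ preserves the symplectic form on $\g_1$, its
spectrum there is symmetric and lies in $[-1,1]$. This proves the claim on $\g_1$, and
by duality on $\g_{-1}$. On $\g_0$ we have $s=-h$, with symmetric spectrum. An
eigenvalue $\le-3$ of $h$ there is impossible, because $(\ad\varphi^+)^3\g_0=0$. On
$\g_{\pm2}$ the eigenvalue of $s$ is $\pm2$. The claim follows.

Since $[s,\varphi(w)]=0$, the claim shows that $\theta(w)$ lies in the parabolic
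subalgebra $\mathfrak q=\g^{s\ge0}$. It also shows that $(\ad y)^2$ has image
$\g^{s=2}$ and kernel $\g^{s\ge-1}$. Both are $\mathfrak q$-stable.

Let $\ell$ be the maximal rank of $(\ad y)^2$ as $x$ and $w$ vary. We have $\ell\ge2$,
since $E,y\in\g^{s=2}$. Put
\begin{equation}\label{sigma}
\sigma(w)={\textstyle\bigwedge^\ell}\big((\ad y)^2\big)\in
\mathrm{End}\big({\textstyle\bigwedge^\ell}\g\big).
\end{equation}
Then $\theta(w)\sigma(w)\in\C\sigma(w)$ when $r(w)=2$, and hence for all $w$ by
continuity. The expression $\sigma(w)$ has degree $2\ell$ both in $E$ and in $w$.
Lemma~\ref{key} applied to $\sigma(e_1)$ gives $2\ell\deg\Lambda\le4\ell$.
\end{proof}

\section{The case $r=3$}

Assume $r=3$. Define
\[
B(w)=[E,\theta(w)^3E],\quad D(w,u)=\kappa(B(w),\theta(u)^3E),\quad
q(w)=\tfrac12\kappa(\zeta,\theta(w)^4E).
\]
These have degrees $2,3,1$ in $E$. Since $B(w)=[E,\varphi(w)^3E]$, we have $B(w)\ne0$
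exactly when $r(w)=3$.

The first two expressions are clearly holomorphic. So is $q$, because
$\kappa(E,\theta(w)^4E)=0$ and the equation $[\zeta,E]=2E$ determines $\zeta\in\s$
holomorphically modulo $E$. By Hartogs' theorem $q$ extends across $Z$ to a section of
$\Lambda^{-1}\otimes S^4\Omega_X$. Its symmetric polarization is
\begin{equation}\label{polar}
q(u_1,u_2,u_3,u_4)=\kappa\big(\psi(u_1),\varphi(u_2)\varphi(u_3)\varphi(u_4)E\big).
\end{equation}
Indeed, put $A=\theta(u_2)\theta(u_3)\theta(u_4)E$. Then
$\kappa(\zeta,\theta(u_1)A)=\kappa(\psi(u_1)-\varphi(u_1),A)$, while
$\kappa(\psi(u_1)+\varphi(u_1),A)=0$ by commutativity.

\subsection*{The Jordan model}
We saw that $\g_\R$ is neither $\su(n,2)$ nor $\mathfrak{sp}(n,1)$. So $\g$ has the
following standard model \cite{Ru,Po}. Let $J$ be the complex cubic Jordan algebra
that equals
\begin{itemize}
\item $\C$ for $\g_{2(2)}$;
\item the sum of $\C$ and a spin factor of dimension $n-2$ for $\so(n,4)$;
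\item an algebra of Hermitian $3\times3$ matrices for $F_4,E_6,E_7,E_8$.
\end{itemize}
Write $N$ for the norm, $(x,y)=\tr(xy)$ for the trace form, $x^\#$ for the adjoint, and
$x\times y=(x+y)^\#-x^\#-y^\#$. Let $L_x$ be multiplication by $x$, and put
$P_x=2L_x^2-L_{x^2}$. We use the standard identities
\begin{gather*}
x^\#=x^2-(\tr x)x+\tfrac12\big((\tr x)^2-(x,x)\big)1,\qquad xx^\#=N(x)1,\\
x^{\#\#}=N(x)x,\qquad 1\times x=(\tr x)1-x,\qquad [L_x,L_{x^2}]=0,\\
P_{x^2}=P_x^2,\qquad P_xy=(x,y)x-x^\#\times y .
\end{gather*}
Let $\mathfrak m\subset\mathfrak{gl}(J)$ be the Lie algebra preserving $N$. Then
\[
\g=\mathfrak{sl}_3\oplus\mathfrak m\oplus(\C^3\otimes J)\oplus((\C^3)^*\otimes J).
\]
For $x\in J$ and $i=1,2,3$, let $x_i$ and $x_{\bar i}$ be the copies of $x$ in the last
two summands. The brackets we need are
\begin{gather*}
[E_{ij},x_k]=\delta_{jk}x_i,\qquad[E_{ij},x_{\bar k}]=-\delta_{ik}x_{\bar j},\\
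[x_i,y_j]=\epsilon_{ijk}(x\times y)_{\bar k},\qquad
[x_{\bar i},y_{\bar j}]=\epsilon_{ijk}(x\times y)_k,\\
[y_{\bar j},x_i]=(x,y)\big(E_{ij}-\tfrac13\delta_{ij}I\big)+\delta_{ij}\Phi(x,y),
\end{gather*}
where $\Phi(x,y)=2L_{xy}+2[L_x,L_y]-\frac23(x,y)\,\mathrm{id}\in\mathfrak m$. The
contact grading has $E=E_{13}$, $\zeta=E_{11}-E_{33}$ and
\[
\g_{-1}=\C E_{32}\oplus J_3\oplus J_{\bar1}\oplus\C E_{21},\qquad
\g_1=\C E_{12}\oplus J_1\oplus J_{\bar3}\oplus\C E_{23}.
\]
Every $\varphi\in\g_{-1}$ with $(\ad\varphi)^3E\ne0=(\ad\varphi)^4E$ is carried to
$1_3$ by a graded automorphism of $\g$. For the four large exceptional algebras this is
transitivity on elements of rank three in a Freudenthal triple system \cite{Cl,Kr}.
For $\so(n,4)$ it follows from Witt's theorem, since by \eqref{matrix} these elements
are the injections $U\to W$ that induce a form of rank one. For $\g_{2(2)}$ it says that
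a binary cubic with exactly two distinct roots is equivalent to $x^2y$.

\begin{lemma}\label{algebra}
The following hold at each point of $X\setminus Z$.
\begin{enumerate}
\item If $D=0$, then $q$ is the fourth power of a linear form.
\item If $q=0$, then $\theta(w)B(w)=0$ for all $w$.
\item If $\g_\R=\so(n,4)$ and $D=q=0$, then $\theta(u)^2B(w)\in\C B(w)$ for all $u,w$.
\item If $\g_\R$ is $\g_{2(2)}$ or $\so(3,4)$, then $D=0$. If also $q=0$, then
$\theta(u)B(w)=0$ for all $u,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r(w)<3$, then $B(w)=0$ and $q(w)=0$. So fix $w$ with $r(w)=3$. We may assume
$\varphi(w)=1_3+a_0E_{32}$; the freedom to take $a_0\ne0$ is used in (1). Then
\[
\varphi(w)^2E=-2\cdot1_{\bar2},\qquad\varphi(w)^3E=6E_{32},\qquad B(w)=6E_{12}.
\]
For a second vector $u$ write
\begin{align*}
\varphi(u)&=aE_{32}+b_3+p_{\bar1}+dE_{21},\\
\psi(w)&=\mu E_{12}+\beta_1+\gamma_{\bar3}+\tau E_{23},\\
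\psi(u)&=\mu'E_{12}+\beta'_1+\gamma'_{\bar3}+\tau'E_{23}.
\end{align*}
Since $r=3$ and the values of $\varphi$ commute, any product of four of them kills $E$.
The equation $\varphi(u)\varphi(w)^3E=0$ gives $d=0$. Then
$[\varphi(u),\varphi(w)]=0$ gives $\tr p=0$. Next,
\begin{equation}\label{mixed}
\varphi(u)\varphi(w)^2E=2(\tr b)E_{32}+2p_3,
\end{equation}
and applying $\varphi(u)$ once more gives $(p,p)=0$. Hence $p^\#=p^2$ and
$p^3=N(p)1$. We also have
\begin{equation}\label{string}
\begin{gathered}
\varphi(u)E_{12}=p_{\bar2},\qquad\varphi(u)^2E_{12}=-(b,p)E_{32}+2(p^2)_3,\\
\varphi(u)^3E_{12}=6N(p)E_{31}.
\end{gathered}
\end{equation}
So $D(w,u)$ is a nonzero multiple of $N(p)$. By \eqref{polar}, $q(w)$ and
$q(u,w,w,w)$ are nonzero multiples of $\tau$ and $\tau'$ respectively.

(1) Suppose $q(w)\ne0$, so that $\tau\ne0$. The automorphism $\exp(\ad x_{\bar2})$ fixes
$E$, changes only $a_0$ in $\varphi(w)$, and replaces $\gamma$ by $\gamma+\tau x$. So we
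may assume $\gamma=0$. The $\mathfrak m$-component of the second equation in
\eqref{comm} is then
\[
\Phi(1,\gamma')+\Phi(\beta,p)=0.
\]
Applying this operator to $1$ gives $\gamma'+\beta p\in\C1$. Substituting back gives
$[L_\beta,L_p]=0$. Applying that to $p$ gives $L_{p^2}\beta=L_p^2\beta$, that is,
$P_p\beta=L_{p^2}\beta$. Therefore
\[
P_{p^2}\beta=P_p^2\beta=L_{p^2}^2\beta .
\]
But $D=0$ gives $p^3=0$, so $P_{p^2}=2L_{p^2}^2$. Hence $P_{p^2}\beta=0$. Since
$(p^2)^\#=p^{\#\#}=0$, this says $(p^2,\beta)p^2=0$. Thus $(p^2,\beta)=0$, and
\[
(\gamma',p)=-(\beta p,p)=-(\beta,p^2)=0.
\]
By \eqref{polar} and \eqref{mixed}, $q(u,u,w,w)$ is a linear combination of
$\tau'\tr b$ and $(\gamma',p)$. We have shown that
\[
q(w)\ne0\ \text{ and }\ q(u,w,w,w)=0\quad\Longrightarrow\quad q(u,u,w,w)=0 .
\]
So the Hessian at $w$ of a local branch of $q^{1/4}$ vanishes on a hyperplane
complementary to $w$. By homogeneity $w$ lies in its kernel. The Hessian is therefore
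zero wherever $q\ne0$, and $q^{1/4}$ is linear.

(2) If $q=0$, then $\tau=\tau'=0$, and so $\theta(u)E_{12}=p_{\bar2}$. For $u=w$ we have
$p=0$.

(3) Here $p$ is nilpotent, and nilpotent elements of this $J$ have square zero. Since
$E_{12}=[E,E_{32}]$ and $\varphi(u)E_{32}=0$, formula \eqref{string} gives
\[
[\varphi(u)^2E,E_{32}]=-(b,p)E_{32}.
\]
The element $\varphi(u)^2E$ is nilpotent. Indeed, by \eqref{weight} it is zero or an
eigenvector of some $\ad h$ with eigenvalue $r(u)-4\ne0$. Hence $(b,p)=0$, and
\[
\theta(u)^2E_{12}=-(\beta',p)E_{12}-(\gamma'\times p)_1 .
\]
By (2) and commutativity, $\theta(w)$ kills this vector. The $\g_0$-component of that
equation is $1\times(\gamma'\times p)=0$. The map $x\mapsto1\times x$ is injective, so
$\gamma'\times p=0$.

(4) Here $J$ is $\C$, or $\C\oplus\C$ with trace $x+2y$. In both cases the equations
$\tr p=(p,p)=0$ force $p=0$. The assertions follow from \eqref{string} and the proof
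of (2).
\end{proof}

\begin{proposition}\label{three}
Suppose $c(\rho)>0$, let $\Lambda$ be as in Lemma~\ref{line}, and suppose $r=3$. Then
$\deg\Lambda\le3$. Under the hypotheses of Theorem~\ref{main}(b), we have
$\deg\Lambda\le2$ and $c_1(\Lambda)\ne2[\omega]$.
\end{proposition}

\begin{proof}
We first show that $D\equiv0$ implies $q\equiv0$. Otherwise restrict $q$ to a general
complete intersection surface $S$ cut out by pluricanonical divisors, with $S=X$ if
$m=2$. We get a nonzero map $\Lambda|_S\to S^4\Omega_S$. By Lemma~\ref{algebra}(1) it
factors through $A^4$ for a saturated invertible subsheaf $A\subset\Omega_S$. By
Lemma~\ref{line}, $\Lambda|_S$ has positive degree and positive self-intersection, so
it is big. Then $A$ is big. This contradicts Bogomolov's theorem that an invertible
subsheaf of $\Omega_S$ has Iitaka dimension at most one \cite{Bo}.

If $D\not\equiv0$, Lemma~\ref{key} with $\sigma=D(e_2,e_1)$ gives $3\deg\Lambda\le9$.
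If $D\equiv0$, Lemma~\ref{algebra}(2) allows $\sigma=B(e_1)$, which gives
$2\deg\Lambda\le6$. This proves the first assertion.

For $\g_{2(2)}$ and $\so(3,4)$, Lemma~\ref{algebra}(4) allows $\sigma=B(e_2)$, which
gives $2\deg\Lambda\le3$.

Finally let $\g_\R=\so(n,4)$ and $m\ge3$. Use the first expression in the following
table that is not identically zero.
\[
\begin{array}{c|c|c}
\sigma&M&\delta\\ \hline
D(e_2,e_3)&\Lambda^3&6\\
B(e_2)\wedge\theta(e_1)B(e_2)&\Lambda^4&8\\
B(e_2)&\Lambda^2&3
\end{array}
\]
The hypothesis of Lemma~\ref{key} is trivial in the first row. It holds in the second
row by Lemma~\ref{algebra}(3), and in the third because the second expression
vanishes. So $\deg\Lambda\le2$, with strict inequality in the third row.

To exclude $c_1(\Lambda)=2[\omega]$ in the first two rows, it suffices by
Lemma~\ref{key} to find $w\ne0$ with $B(w)=0$. Fix a point outside $Z$. Since $m\ge3$,
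the two diagonal entries of the symmetric $2\times2$ matrix $Q_w$ have a common zero
$w\ne0$. As $\det Q_w=0$, we get $Q_w=0$. Then $B(w)=0$ by \eqref{matrix}.
\end{proof}

\section{The inequalities and their sharpness}

Both inequalities of Theorem~\ref{main} are trivial if $c(\rho)\le0$. Otherwise they
follow from Lemma~\ref{line} and Propositions~\ref{easy} and~\ref{three}.

For sharpness in (a), let $m=2$. The Killing form of $\su(2,1)$ has signature $(4,4)$,
so the adjoint representation gives $\rho:\Gamma\to SO_0(4,4)$. One of the two
tautological four-plane bundles pulls back to $TX$. The four long root ideals of
$\so(4)\oplus\so(4)$ are permuted transitively by automorphisms of $\so(4,4)$. So we may
arrange that $f^*\mathcal Q$ is the bundle $\R\oplus K_X$ of self-dual two-forms. Then
\[
c(\rho)=\tfrac14\int_Xc_1(K_X)^2=\tfrac94v(X).
\]
Every $\g_\R$ of real rank four in our list contains $\so(4,4)$ with the same ideal
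$\su(2)$. This is clear for $\so(n,4)$, and for the others it follows from the chain
$\so(4,4)\subset\mathfrak f_{4(4)}\subset\mathfrak e_{6(2)}\subset
\mathfrak e_{7(-5)}\subset\mathfrak e_{8(-24)}$; see \cite{GW}. The resulting
homomorphism $\su(2,1)\to\g_\R$ integrates to $SU(2,1)$, because $G$ is linear. It has
the same invariant. This completes the proof of (a).

We record a by-product. For $\rho:\Gamma\to SO_0(n,2)$, the oriented tautological
two-plane bundle pulls back to a complex line bundle $\mathcal H$, and
$\deg\mathcal H$ is the normalized Toledo invariant. Koziarz and Maubon proved
$|\deg\mathcal H|\le(m+1)/m$ \cite{KM1,KM2}.

\begin{corollary}\label{toledo}
For every $\rho:\Gamma\to SO_0(n,2)$ we have $|\deg\mathcal H|\le1$. This is sharp for
$n\ge2m$.
\end{corollary}

\begin{proof}
We may assume $\rho$ is reductive. Compose with $SO_0(n,2)\subset SU(n,2)$. Then
$\s=\mathcal H^2\oplus\mathcal O\oplus\mathcal H^{-2}$ holomorphically.
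Proposition~\ref{easy} did not use $c(\rho)>0$, and $r\ne3$ for $\su(n,2)$. Apply it to
$\Lambda=\mathcal H^{\pm2}$. Equality holds for $SU(m,1)\subset SO_0(2m,2)$.
\end{proof}

\section{The case of equality}\label{equality}

If there is an equivariant standard embedding, then $c(\rho)=v(X)$. Conversely, assume
the hypotheses of Theorem~\ref{main}(b), and let $\rho$ be reductive with
$c(\rho)=v(X)$. Lemma~\ref{line} and the two propositions give
$c_1(\Lambda)=2[\omega]$ and $r=2$. By Lemma~\ref{key}, the section \eqref{sigma}
satisfies
\begin{equation}\label{eq}
\sigma(w)\ne0,\qquad\theta(w)^*\sigma(w)\in\C\sigma(w)\qquad\text{for all }w\ne0 .
\end{equation}
In particular $E$ never vanishes, so $\Lambda$ is a subbundle.

Each Lie algebra in (b) embeds in some $\so(n,4)$, compatibly with the Cartan
decomposition and the ideal $\su(2)$. So we may use the matrix model
$\varphi(w):U\to W$ for pointwise computations.

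\smallskip
\noindent\emph{Step 1: for $w\ne0$, the map $\varphi(w)$ is injective and $Q_w=0$.}

If $\varphi(w)$ is injective, then $r(w)\le2$ and \eqref{matrix} give $Q_w=0$.
Conversely, suppose that $Q_w=0$ and that $\varphi(w)$ is not injective. Then
$\varphi(w)$ is zero or a long root vector of $\so(n+4,\C)$, and so is its conjugate
$y$. Thus $(\ad y)^2$ has rank at most $1<\ell$, contrary to \eqref{eq}. The two
conditions are therefore equivalent for $w\ne0$. One is open and the other is closed,
so it suffices to find one such $w$ at each point.

Suppose that every $\varphi(w)$ has rank at most one. A linear space of such maps has a
common kernel line, or has all its images in one line. In the first case $Q_w$ is a
scalar quadratic function of $w$ times a fixed form, so it vanishes for some $w\ne0$.
In the second case, if the line is isotropic then $Q_w=0$ for all $w$. If it is not
isotropic, the first equation of \eqref{comm} makes all the $\varphi(w)$ proportional,
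and we are in the first case. This proves Step 1.

In particular $r(w)=2$ for all $w\ne0$. Polarizing $Q_w=0$ and using \eqref{comm}, we
see that the spaces $\varphi(w)U$ span an isotropic subspace of $W$.

\smallskip
\noindent\emph{Step 2: $\psi=0$, and $\Lambda$ is parallel.}

Use the notation of Proposition~\ref{easy}. By \eqref{eq}, $\theta(w)^*$ normalizes
$\g^{s=2}$. The normalizer is $\mathfrak q$, because $y\in\g^{s=2}$ and $\ad y$ is
injective on the negative eigenspaces of $s$. Taking the $\g_{-1}$-component gives
$\psi(w)^*\in\mathfrak q\cap\g_{-1}$.

Since $s\le0$ on $\g_{-1}$, this intersection is the eigenspace $h=-2$ in $\g_{-1}$. It
lies in $(\ad\varphi(w))^2\g_1$. The matrix $\varphi(w)$ has square zero, so
$(\ad\varphi(w))^2A=-2\varphi(w)A\varphi(w)$ for every $A$. Hence
$\psi(w)^*U\subset\varphi(w)U$.

For $\xi\in U$ and a basis $\xi_1,\xi_2$ of $U$, this says
\[
\psi(w)^*\xi\wedge\varphi(w)\xi_1\wedge\varphi(w)\xi_2=0 .
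\]
The first factor is antilinear in $w$ and the others are linear. So the identity
remains true when $w$ is replaced by an independent vector $u$ in the first factor.
Thus $\psi(u)^*\xi\in\varphi(w)U$ for all $u$ and all $w\ne0$. The function
$w\mapsto\varphi(w)^{-1}\psi(u)^*\xi$ is holomorphic on $\C^m\setminus\{0\}$ and
homogeneous of degree $-1$. It vanishes because $m\ge2$. Hence $\psi=0$.

Now $\g_{-2}$ is the centralizer in $\s$ of $\theta(w)$ for any $w\ne0$, so it is a
holomorphic subbundle. Its adjoint $\Lambda$ is therefore preserved by $\nabla^{1,0}$.
Since $\Lambda$ is also holomorphic, it is parallel.

\smallskip
\noindent\emph{Step 3: $f$ is a standard embedding.}

Use the norm $|A|^2=\tr(A^*A)$ of the matrix model, and put $F=|\theta(e_1)|^2$. By
Step 2, the curvature of $\Lambda$ in the direction $e_1$ is the eigenvalue of
$[\theta(e_1)^*,\theta(e_1)]$ on $\g_2=\bigwedge^2U$. This eigenvalue is $F/2$. Since
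$\deg\Lambda=2$, we get $\int_YF=4$.

The matrix $\theta(e_1)$ has rank four and square zero. Therefore
\[
\big|[\theta(e_1)^*,\theta(e_1)]\big|^2
=2\tr\big((\theta(e_1)^*\theta(e_1))^2\big)\ge\tfrac12F^2,
\]
with equality only if its four nonzero singular values agree. Integrate
\eqref{bochner} for $\sigma=\theta(e_1)$, with $M$ trivial and $\delta=2$. We obtain
\[
0\ge\int_Y\Big(|(\nabla_{e_1}\theta)(e_1)|^2+\tfrac12F^2-2F\Big)
=\int_Y\Big(|(\nabla_{e_1}\theta)(e_1)|^2+\tfrac12(F-4)^2\Big).
\]
Since $(\nabla_u\theta)(w)$ is symmetric and $\theta$ is holomorphic, it follows that
$\nabla\theta=0$. So $f$ is totally geodesic. Moreover $F=4$ and the nonzero singular
values all equal $1$. By polarization, $\varphi:T^{1,0}_xX\otimes U\to W$ is an
isometric embedding. Its image is isotropic by Step 1.

After fixing unitary bases of $T^{1,0}_xX$ and $U$, such a $\varphi$ amounts to an
orthonormal $4m$-frame in $\R^n$. This excludes $\so(3,4)$ and its subalgebra
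$\g_{2(2)}$. For $\su(n,2)$ it amounts to a unitary $2m$-frame in $\C^n$. For
$\mathfrak{sp}(n,1)$ it amounts to a quaternionic orthonormal $m$-frame in
$\mathbb H^n$. The groups $O(n)$, $U(n)$ and $Sp(n)$ act transitively on these frames,
and the coordinate frame gives the differential of the standard embedding. A totally
geodesic map is determined by its differential at one point. So $f$ is standard.

\smallskip
\noindent\emph{Step 4: every $\rho$ with $c(\rho)=v(X)$ is reductive.}

Suppose not, and let $\rho'$ be its reductive limit from \S2. By Steps 1--3, $\rho'$ has
an equivariant standard embedding $f$. The image of $\rho'$ lies in a proper Levi
subgroup, so it commutes with a nontrivial transvection $g$.

The function $d(f,gf)$ on $B^m$ is convex, $\Gamma$-invariant and positive. It is
therefore a positive constant. By the flat strip theorem, the vector pointing from
$f(x)$ to $gf(x)$ is a nonzero element of $\mathfrak p\cap\g_\R$ commuting with
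$df(T_xB^m)$. It thus centralizes the standard $\su(m,1)$. But for $m\ge2$ the
centralizer of this subalgebra in $\so(n,4)$ is
$\mathfrak u(2)\oplus\so(n-4m)$, which lies in $\mathfrak k$. This contradiction
completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{BCGT}
\bibitem[BCGT]{BCGT} O. Biquard, B. Collier, O. Garc\'ia-Prada, D. Toledo,
\emph{Arakelov--Milnor inequalities and maximal variations of Hodge structure},
arXiv:2101.02759.
\bibitem[Bo]{Bo} F. Bogomolov, \emph{Holomorphic tensors and vector bundles on
projective varieties}, Math. USSR Izv. 13 (1979).
\bibitem[CM]{CM} P.-E. Chaput, J. Maubon, \emph{Maximal representations of uniform
complex hyperbolic lattices in exceptional Hermitian Lie groups}, arXiv:1703.08495.
\bibitem[Cl]{Cl} J.-L. Clerc, \emph{Special prehomogeneous vector spaces associated to
$F_4,E_6,E_7,E_8$ and simple Jordan algebras of rank 3}, J. Algebra 264 (2003).
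\bibitem[Co]{Co} K. Corlette, \emph{Flat $G$-bundles with canonical metrics},
J. Differential Geom. 28 (1988).
\bibitem[GG]{GG} O. Garc\'ia-Prada, M. Gonz\'alez, \emph{Cyclic Higgs bundles and the
Toledo invariant}, arXiv:2403.00415.
\bibitem[GT]{GT} O. Garc\'ia-Prada, D. Toledo, \emph{A Milnor--Wood inequality for
complex hyperbolic lattices in quaternionic space}, arXiv:1010.3014.
\bibitem[GW]{GW} B. Gross, N. Wallach, \emph{On quaternionic discrete series
representations, and their continuations}, J. Reine Angew. Math. 481 (1996).
\bibitem[KKP]{KKP} I. Kim, B. Klingler, P. Pansu, \emph{Local quaternionic rigidity for
complex hyperbolic lattices}, arXiv:0903.3706.
\bibitem[KZ]{KZ} I. Kim, G. Zhang, \emph{Toledo invariant of lattices in $SU(2,1)$ via
symmetric square}, arXiv:1410.2089.
\bibitem[Kl]{Kl} B. Klingler, \emph{Local rigidity for complex hyperbolic lattices and
Hodge theory}, Invent. Math. 184 (2011).
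\bibitem[KM1]{KM1} V. Koziarz, J. Maubon, \emph{Representations of complex hyperbolic
lattices into rank 2 classical Lie groups of Hermitian type}, arXiv:math/0703174.
\bibitem[KM2]{KM2} V. Koziarz, J. Maubon, \emph{Maximal representations of uniform
complex hyperbolic lattices}, Ann. of Math. 185 (2017), arXiv:1506.07274.
\bibitem[Kr]{Kr} S. Krutelevich, \emph{Jordan algebras, exceptional groups, and higher
composition laws}, arXiv:math/0411104.
\bibitem[Mok]{Mok} N. Mok, \emph{Metric rigidity theorems on Hermitian locally symmetric
manifolds}, World Scientific, 1989.
\bibitem[Moo]{Moo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces},
Amer. J. Math. 88 (1966).
\bibitem[Po]{Po} A. Pollack, \emph{The Fourier expansion of modular forms on
quaternionic exceptional groups}, Duke Math. J. 169 (2020).
\bibitem[Ru]{Ru} K. Rumelhart, \emph{Minimal representations of exceptional $p$-adic
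groups}, Represent. Theory 1 (1997).
\bibitem[Si]{Si} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES
75 (1992).
\end{thebibliography}
\end{document}
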